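\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\parenv}[1]{\left( #1 \right)}

\begin{document}

\title{Optimal Locally Repairable Codes with Availability: Sharp Bounds for Locality Two and Availability Three}
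\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the largest rate of a linear code in which every symbol has
  $t$ disjoint recovery sets of size at most $r$. For $r\geq 2$, this
  rate was known only when $t\leq 2$. By analyzing how the repair sets
  overlap, we prove two bounds that hold for every length and every
  finite field. Let $\rho(t)=\log_2(2t+2)/(2t+1)$. For $r=2$, the rate
  is at most $\rho(t)$, so the binary simplex codes are optimal. For
  $t=3$ and all sufficiently large $r$, the rate is at most
  $1-3(1-\rho(r+1))/(r+1)$, which is attained whenever $r+2$ is a power
  of two. This determines the optimal rate exactly for two infinite
  families of parameters. We also find all the codes that attain either
  bound.
\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{arge} distributed storage systems protect their data
with erasure codes. They lose nodes so often that the cost of rebuilding
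one symbol is a primary design parameter. \emph{Locally repairable
codes} (LRCs) \cite{GHSY} keep this cost low by making every symbol a
function of at most $r$ others. The notion of $(r,\delta)$-locality
\cite{PKLK} extends this to the local repair of $\delta-1$ erasures.

Frequently read data calls for more than one way of recovering a symbol.
A code has \emph{$(r,t)$-availability} if every symbol can be computed
from each of $t$ pairwise disjoint sets of at most $r$ other symbols
\cite{WZ,RPDV}. A basic open problem is to find how much storage this
costs \cite{TBF,WZL,BK,KC}. Let $R(r,t)$ be the supremum of the rates of
linear codes with $(r,t)$-availability, over all lengths and all finite
fields. The construction of Wang, Zhang, and Liu \cite{WZL} and the
bound of Tamo, Barg, and Frolov \cite{TBF} give
\begin{equation}\label{eq:known}
  \frac{r}{r+t}\leq R(r,t)\leq\prod_{j=1}^{t}\frac{jr}{jr+1}.
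\end{equation}
The lower bound is the true value for $t=1$ \cite{GHSY}, for $t=2$
\cite{PLK}, and trivially for $r=1$. To our knowledge, no other value of
$R(r,t)$ has been determined. For $r=2$, the two sides of
\eqref{eq:known} have orders $1/t$ and $1/\sqrt t$. For $t=3$, Song and
Yuen \cite{SY} improved the upper bound to $r^2/(r+1)^2$. Linear
programming bounds for a given length and alphabet were recently
developed in \cite{KXHL}.

More is known for codes with \emph{strict} availability. These have a
parity-check matrix with rows of weight $r+1$ and columns of weight $t$,
in which the supports of two rows share at most one position. By
transposing this matrix, Balaji and Kumar \cite{BK} obtained a bound for
strict codes which for $t=3$ reads $1-3/(r+1)+O(r^{-3/2})$. They
suggested that strict codes are good candidates for being optimal among
all codes. Kadhe and Calderbank \cite{KC} proved that a binary strict
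code with $(2,3)$-availability has rate at most $3/7$, with equality
only for direct sums of $[7,3]$ simplex codes. They also used covering
radii to bound binary strict codes with $r=2$ or $t=3$.

Codes with $r=2$ are also related to two-query locally correctable
codes. The bounds for the latter give $k=O((n/t)\log n)$ for an $[n,k]$
code \cite{DS,DGGW}. For fixed $t$, this does not restrict the rate of
long codes.

Overlapping repair sets also arise in a different problem. Cai, Fan, Miao, Schwartz,
and Tang \cite{CFMST} improved the Singleton-type bound for
$(r,\delta)$-locality by studying the overlaps within an irredundant
family of repair sets. They remove the sets that overlap heavily, and
account for the coordinates that are lost. They then use averaging to
turn the remaining overlap into a set of many coordinates and small
rank. Availability is not considered in \cite{CFMST}. In this paper, we
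adapt their removal of heavy overlaps to the case $t=3$. We prove
\begin{align}
  R(2,t)&\leq\rho(t)\triangleq\frac{\log_2(2t+2)}{2t+1}
  &&\text{for all $t\geq1$,}\label{eq:main1}\\
  R(r,3)&\leq 1-\frac{3}{r+1}\bigl(1-\rho(r+1)\bigr)
  &&\text{for all $r\geq r_0$,}\label{eq:main2}
\end{align}
where $r_0$ is an absolute constant. Neither bound assumes strictness.
Each is attained for infinitely many parameters, as shown in
Table~\ref{tab:summary}.

To prove \eqref{eq:main1}, we enlarge a set of coordinates one dimension
at a time, and keep track of all the repair sets that overlap it. The
doubling effect behind this argument is familiar from Steiner triple
systems \cite{DHV} and from \cite{DGGW}. The new ingredient is a
potential function that measures it without loss. To prove
\eqref{eq:main2}, we remove heavy overlaps in such a way that a code
violating the bound would yield an almost strict matrix violating it.
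The transposition of \cite{BK} then reduces the problem to locality two.

\begin{table}[t]
  \centering
  \caption{The optimal rate of linear codes with availability. The last
  four rows are new.}
  \label{tab:summary}
  \renewcommand{\arraystretch}{1.4}
  \begin{tabular}{|l|l|l|}
    \hline
    Parameters & $R(r,t)$ & Reference\\
    \hline
    $r=1$ or $t\leq2$ & $r/(r+t)$ & \cite{GHSY,PLK,WZL}\\
    \hline\hline
    $r=2$, $t+1$ a power of two & $\rho(t)$ & Theorem~\ref{th:optA}\\
    $r=2$, any $t$ & between $\rho(t)/2$ and $\rho(t)$ & Theorem~\ref{th:optA}\\
    $t=3$, $r\geq r_0$, $r+2$ a power of two & $1-\frac{3}{r+1}(1-\rho(r+1))$ & Theorem~\ref{th:optB}\\
    $t=3$, any $r\geq r_0$ & $1-\frac{3}{r+1}+\Theta(r^{-2}\log r)$ & Theorem~\ref{th:optB}\\
    \hline
  \end{tabular}
\end{table}

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:prop}
describes the overlaps of repair sets, and Section~\ref{sec:bound}
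derives the two bounds. Section~\ref{sec:case} examines special cases.
Section~\ref{sec:cons} presents the optimal codes, and
Section~\ref{sec:conc} lists the cases that remain open.

\section{Preliminaries}\label{sec:prel}

Write $[n]=\{1,\dots,n\}$. Let $\cC$ be an $[n,k]_q$ linear code with
generator matrix $(\mathbf g_1,\dots,\mathbf g_n)$. For
$N\subseteq[n]$, let $\spn(N)$ be the span of the $\mathbf g_i$ with
$i\in N$, and let $\rank(N)$ be its dimension. We call $N$ a
\emph{recovery set} of $i\notin N$ if $\mathbf g_i\in\spn(N)$.

\begin{definition}[\cite{PKLK,WZ,RPDV}]\label{def:avail}
  Let $\delta\geq2$. A set $S\subseteq[n]$ is an
  \emph{$(r,\delta)$-repair set} if $|S|\leq r+\delta-1$ and the
  restriction of every codeword to $S$ is either zero or of weight at
  least $\delta$. The code has \emph{$(r,\delta;t)$-availability} if for
  every $i\in[n]$ there are $t$ such sets that contain $i$, any two of
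  which intersect in $\{i\}$.
\end{definition}

\begin{remark}\label{rem:dual}
  For $\delta=2$ this is $(r,t)$-availability. Equivalently, for every
  $i$ there are $t$ dual codewords of weight at most $r+1$ whose
  supports contain $i$ and pairwise intersect in $\{i\}$.
\end{remark}

A set $F\subseteq[n]$ is a \emph{flat} if it contains every $i$ with
$\mathbf g_i\in\spn(F)$. The smallest flat, denoted by $F_0$, is the set
of zero columns. The coordinates outside a flat $F$ are partitioned into
the \emph{classes}
\[
  K_F(i)=\{j\notin F:\spn(F\cup\{j\})=\spn(F\cup\{i\})\},
\]
and we write $\kappa_F(i)=|K_F(i)|$. Thus, two coordinates are in the
same class when their columns are proportional modulo $\spn(F)$. The set
$F\cup K_F(i)$ is a flat of rank $\rank(F)+1$.

We also need the random ordering argument of \cite{TBF}. Order $[n]$
uniformly at random, and call $i$ a \emph{pivot} if $\mathbf g_i$ is not
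in the span of the columns that precede it. Let $p_i$ be the probability
that $i$ is a pivot.

\begin{lemma}\label{lem:pivot}
  The pivot probabilities have the following properties.
  \begin{enumerate}
  \item We have $\sum_i p_i=k$. For $N\subseteq[n]$, the codewords
    supported in $N$ form a space of dimension at most
    $\sum_{i\in N}p_i$.
  \item If $i$ has $u\geq1$ pairwise disjoint recovery sets of size at
    most two, then $p_i\leq u^{-1/2}$.
  \end{enumerate}
\end{lemma}
\begin{IEEEproof}
  The pivots form an information set. In particular, a codeword
  supported in $N$ is determined by its entries at the pivots in $N$.
  Taking expectations gives 1). For 2), generate the order by
  independent uniform labels in $[0,1]$. Given the label $y$ of $i$, the
  recovery sets precede $i$ independently, each with probability at
  least $y^2$. Hence
  $p_i\leq\int_0^1(1-y^2)^u\,dy\leq\int_0^\infty e^{-uy^2}dy\leq u^{-1/2}$.
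\end{IEEEproof}

\section{Properties of LRCs with Availability}\label{sec:prop}

This section collects the facts about overlapping repair sets that the
bounds require. Propositions~\ref{prop:types}--\ref{prop:average}
concern locality two, where overlap is converted into rank deficiency.
Propositions~\ref{prop:reduce}--\ref{prop:cancel} concern availability
three, where heavy overlaps are removed. All six are proved in the
appendix.

\subsection{Locality Two}

A repair set can be positioned relative to a flat in two ways.

\begin{proposition}\label{prop:types}
  Let $F$ be a flat, $S$ a $(2,\delta)$-repair set, and
  $i\in S\setminus F$. Then exactly one of the following conditions
  holds:
  \begin{enumerate}
  \item[\textbf{C1}:] $S$ consists of $\delta+1$ coordinates outside
    $F$, which lie in distinct classes;
  \item[\textbf{C2}:] $|S\cap K_F(i)|\geq\delta$.
  \end{enumerate}
\end{proposition}

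In particular, every repair set of $i$ that overlaps $F$ enlarges the
class of $i$. A large class adds many coordinates to $F$ at the cost of
one dimension. The following potential measures this saving.

\begin{definition}\label{def:phi}
  Fix $\delta\geq2$ and $t\geq1$, and put $Q=(\delta-1)\delta t+\delta$.
  For real $\kappa>0$ and a flat $F$, define
  \[
    \varphi(\kappa)=\frac{\delta-1}{\ln\delta}\int_0^\infty\frac{dy}{(y+\kappa)(y+Q)},\qquad
    \psi(\kappa)=\varphi(\kappa)-\varphi(\delta\kappa),\qquad
    \Phi(F)=\sum_{i\notin F}\varphi(\kappa_F(i)).
  \]
\end{definition}

\begin{lemma}\label{lem:phi}
  The functions $\varphi$ and $\psi$ are positive and strictly
  decreasing, and $\varphi$ is strictly convex. Moreover,
  $\varphi(1)=(\log_\delta Q)/(\delta t+1)$, and for all $\kappa>0$,
  \begin{equation}\label{eq:identity}
    \kappa\varphi(\kappa)+\frac{Q-\delta\kappa}{\delta-1}\,\psi(\kappa)=1.
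  \end{equation}
\end{lemma}
\begin{IEEEproof}
  The integrand of $\varphi$ is positive, strictly decreasing, and
  strictly convex in $\kappa$. Substituting $y=\kappa z$ gives
  \[
    \psi(\kappa)=\frac{(\delta-1)^2}{\ln\delta}\int_0^\infty\frac{dz}{(z+1)(z+\delta)(\kappa z+Q)},
  \]
  which proves the claims on $\psi$. By partial fractions,
  $(Q-\kappa)\varphi(\kappa)=(\delta-1)\log_\delta(Q/\kappa)$. This
  gives $\varphi(1)$, since $Q-1=(\delta-1)(\delta t+1)$. It also gives
  \eqref{eq:identity}, whose left-hand side equals
  $\bigl((Q-\kappa)\varphi(\kappa)-(Q-\delta\kappa)\varphi(\delta\kappa)\bigr)/(\delta-1)$.
\end{IEEEproof}

\begin{proposition}\label{prop:drop}
  Let $F$ be a flat, $i\notin F$, and $\kappa=\kappa_F(i)$. Consider
  $t_i$ $(2,\delta)$-repair sets that contain $i$ and pairwise intersect
  in $\{i\}$. Let $L_F(i)$ be the set of coordinates other than $i$ in
  those of them that satisfy Condition C1. Then
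  \begin{align}
    |L_F(i)|&\geq\frac{Q-\delta\kappa}{\delta-1}-\delta(t-t_i),\label{eq:live}\\
    \Phi(F)-\Phi(F\cup K_F(i))&\geq\kappa\varphi(\kappa)+\sum_{j\in L_F(i)}\psi(\kappa_F(j)).\label{eq:drop}
  \end{align}
\end{proposition}

Averaging \eqref{eq:drop} over $i$ yields a bound for codes in which
some repair sets are missing.

\begin{proposition}\label{prop:average}
  Let $\cT$ be a family of supports of dual codewords of weight three of
  an $[n,k]_q$ code, any two of which share at most one coordinate.
  Suppose that each $i$ lies in $t_i\leq t$ members of $\cT$, where
  $t\geq1$. Then
  \[
    k\leq n\rho(t)+\frac1t\sum_{i=1}^n p_i(t-t_i).
  \]
\end{proposition}

\subsection{Availability Three}\label{sec:three}

When discussing $(r,3)$-availability we write
\begin{equation}\label{eq:params}
  w=r+1,\qquad W=\frac{w}{1-\rho(w)},\qquad h=\lfloor10^{-7}w\rfloor.
\end{equation}
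In this subsection and in Section~\ref{sec:boundthree}, we assume that
$r\geq r_0$, where $r_0$ is a sufficiently large absolute constant. In
particular, $h\geq1$ and $w<W\leq2w$.

Removing an overlap may create rows that are not dual codewords of the
original code. We therefore work with the following class of matrices.

\begin{definition}\label{def:matrix}
  A \emph{repair matrix} is a matrix $H$ over $\F_q$, possibly empty,
  with the following properties.
  \begin{enumerate}
  \item Every row $a$ is labeled either \emph{ordinary}, with capacity
    $\capa(a)=w$, or \emph{auxiliary}, with capacity $\capa(a)=h$. Its
    Hamming weight $s_a$ is at most $\capa(a)$.
  \item For every column $x$, the row space contains three vectors of
    weight at most $w$ whose supports pairwise intersect in $\{x\}$. We
    call them the \emph{checks} of $x$.
  \end{enumerate}
\end{definition}

If $H_{a,x}\neq0$, we say that $a$ is a \emph{row of} $x$ and that $x$
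is a \emph{column of} $a$. The \emph{load} $\ell(x)$ is the number of
ordinary rows of $x$ plus $3/2$ times the number of its auxiliary rows.
For a set $\cR$ of rows, $\capa(\cR)$ is the sum of their capacities.
The left kernel
\[
  \Lambda(H)=\{\lambda:\lambda H=0\}
\]
is a linear code whose coordinates are the rows of $H$. We denote its
pivot probabilities by $p_a$.

\begin{definition}\label{def:score}
  For a repair matrix $H$ with $M$ ordinary rows, let
  \[
    D(H)=\sum_x\bigl(3-\ell(x)\bigr)-\frac18\sum_a\bigl(\capa(a)-s_a\bigr)-(W-w)M,
    \qquad \Psi(H)=D(H)+W\dim\Lambda(H).
  \]
  We call $H$ \emph{reduced} if it satisfies the following conditions:
  \begin{enumerate}
  \item[\textbf{R1}:] $\ell(x)\leq3$ for every column $x$;
  \item[\textbf{R2}:] for any distinct ordinary rows $a,b$ and any
    $\alpha\in\F_q$, fewer than $h$ columns $x$ satisfy
    $H_{b,x}=\alpha H_{a,x}\neq0$;
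  \item[\textbf{R3}:] $s_a\geq\capa(a)/48$ for every row $a$.
  \end{enumerate}
\end{definition}

Condition R1 limits the overlap at a column, Condition R2 limits the
overlap of two rows, and Condition R3 excludes nearly empty rows. By
Condition R1, a column has at most three rows, and if it has three then
all of them are ordinary. The next proposition shows that these
conditions can be enforced without decreasing $D$.

\begin{proposition}\label{prop:reduce}
  For every repair matrix $H$ there are a reduced repair matrix $H'$
  with at most as many columns, and a set $\cR$ of rows of $H$, such
  that:
  \begin{enumerate}
  \item $D(H')-D(H)\geq\capa(\cR)/16$, and $D(H')>D(H)$ unless $H'=H$;
  \item the row indices of $H$ outside $\cR$ are also row indices of
    $H'$, and every vector of $\Lambda(H)$ agrees on these indices with
    some vector of $\Lambda(H')$.
  \end{enumerate}
\end{proposition}

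In a reduced matrix, there are few dependencies among the rows, and
there is little cancellation in a combination of a few rows.

\begin{proposition}\label{prop:sparse}
  Every row $a$ of a reduced repair matrix satisfies
  $Wp_a\leq\capa(a)/80$.
\end{proposition}

\begin{proposition}\label{prop:cancel}
  Let $\cR$ be a set of rows of a reduced repair matrix with
  $\capa(\cR)\leq40w$. Let $f$ be a linear combination of the rows in
  $\cR$ with nonzero coefficients. Then, for every $a\in\cR$, the vector
  $f$ vanishes on at most $s_a/10$ columns of $a$.
\end{proposition}

\section{Improved Bounds}\label{sec:bound}

We now derive the two bounds. The first follows by applying
Proposition~\ref{prop:drop} along a suitable chain of flats. For the
second, we show that a reduced repair matrix maximizing $\Psi$ is close
enough to a strict one for Proposition~\ref{prop:average} to apply to
its left kernel.

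\subsection{Locality Two}

\begin{theorem}\label{th:two}
  Every $[n,k]_q$ linear code with $(2,\delta;t)$-availability satisfies
  \[
    \frac kn\leq\frac{\log_\delta\bigl((\delta-1)\delta t+\delta\bigr)}{\delta t+1}.
  \]
  In particular, $R(2,t)\leq\rho(t)$.
\end{theorem}
\begin{IEEEproof}
  Start from $F_0$. As long as the current flat $F$ is not $[n]$, add to
  it a largest class $K_F(i)$, of size $\kappa$, say. Since $\psi$ is
  decreasing, Proposition~\ref{prop:drop} with $t_i=t$ and
  \eqref{eq:identity} give
  \begin{equation}\label{eq:step}
    \Phi(F)-\Phi(F\cup K_F(i))
    \geq\kappa\varphi(\kappa)+|L_F(i)|\,\psi(\kappa)
    \geq\kappa\varphi(\kappa)+\frac{Q-\delta\kappa}{\delta-1}\,\psi(\kappa)=1.
  \end{equation}
  Each step raises the rank by one, so there are exactly $k$ steps.
  Since $\Phi([n])=0$, we obtain $k\leq\Phi(F_0)\leq n\varphi(1)$. The
  value of $\varphi(1)$ is given in Lemma~\ref{lem:phi}.
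\end{IEEEproof}

\subsection{Availability Three}\label{sec:boundthree}

We call a reduced repair matrix $H$ \emph{extremal} if
\begin{enumerate}
\item[\textbf{E1}:] no reduced repair matrix with at most as many
  columns has a larger value of $\Psi$;
\item[\textbf{E2}:] appending a vector of the row space to $H$, as an
  ordinary row, never gives a reduced repair matrix with the same value
  of $\Psi$.
\end{enumerate}
A reduced matrix with at most $n$ columns has at most $3n$ rows, by
Conditions R1 and R3. Hence there are finitely many such matrices over
$\F_q$. One that maximizes $\Psi$, and subject to this has the most
rows, is extremal.

\begin{lemma}\label{lem:local}
  Let $H$ be extremal. Then every vector $f$ of weight at most $w$ in
  its row space is a linear combination of a set of rows of total
  capacity at most $40w$.
\end{lemma}
\begin{IEEEproof}
  Write $f=\mu H$ and $\Lambda=\Lambda(H)$, and let $s\leq w$ be the
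  weight of $f$. Append $f$ to $H$ as an ordinary row. The resulting
  repair matrix $H^+$ satisfies
  \begin{equation}\label{eq:append}
    D(H^+)-D(H)=-s-\frac{w-s}{8}-(W-w)\geq-W.
  \end{equation}
  Apply Proposition~\ref{prop:reduce} to $H^+$. It gives a reduced
  matrix $H'$ and a set of rows of $H^+$. Let $\cR$ consist of those
  rows in this set that belong to $H$. Then
  $\Gamma\triangleq D(H')-D(H^+)\geq\capa(\cR)/16$.

  Let $\pi$ denote the restriction to the rows of $H$ outside $\cR$. The
  space $\Lambda(H^+)$ contains $(\mu,-1)$ and all the vectors
  $(\lambda,0)$ with $\lambda\in\Lambda$. Put $\theta=0$ if
  $\pi(\mu)\in\pi(\Lambda)$, and $\theta=1$ otherwise. By
  Proposition~\ref{prop:reduce}-2), Lemma~\ref{lem:pivot}-1), and
  Proposition~\ref{prop:sparse},
  \[
    \dim\Lambda(H')\geq\dim\pi(\Lambda)+\theta
    \geq\dim\Lambda-\sum_{a\in\cR}p_a+\theta
    \geq\dim\Lambda-\frac{\capa(\cR)}{80W}+\theta.
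  \]
  Together with \eqref{eq:append} and Condition E1, this yields
  \begin{equation}\label{eq:gain}
    0\geq\Psi(H')-\Psi(H)\geq\Gamma-\frac{\capa(\cR)}{80}-(1-\theta)W
    \geq\frac45\Gamma-(1-\theta)W.
  \end{equation}

  Suppose that $\theta=1$. Then \eqref{eq:gain} forces $\Gamma=0$ and
  $\Psi(H')=\Psi(H)$. By Proposition~\ref{prop:reduce}-1) we have
  $H'=H^+$, which contradicts Condition E2.

  Thus $\theta=0$, and there is $\lambda\in\Lambda$ such that
  $\mu-\lambda$ is supported in $\cR$. Then $f=(\mu-\lambda)H$ is a
  combination of the rows in $\cR$. Finally, \eqref{eq:gain} gives
  $\capa(\cR)\leq16\Gamma\leq20W\leq40w$.
\end{IEEEproof}

\begin{proposition}\label{prop:extremal}
  Let $H$ be extremal, and call a row $a$ \emph{short} if
  $s_a\leq2w/3$. Then:
  \begin{enumerate}
  \item all rows are ordinary, and every column has exactly three rows;
  \item a column without short rows shares at most one row with any
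    other column;
  \item $\Psi(H)\leq-\frac{3}{80}\sum_a(w-s_a)$.
  \end{enumerate}
  Consequently, $\Psi\leq0$ for every reduced repair matrix.
\end{proposition}
\begin{IEEEproof}
  \textbf{Claim 1)}: Let $f_1,f_2,f_3$ be the checks of a column $x$. By
  Lemma~\ref{lem:local}, each $f_j$ is a combination, with nonzero
  coefficients, of a set $\cR_j$ of rows with $\capa(\cR_j)\leq40w$. If
  a row $a$ belonged to two of these sets, then by
  Proposition~\ref{prop:cancel} the supports of two checks would share
  at least $4s_a/5>1$ columns. Hence the sets $\cR_j$ are pairwise
  disjoint. Each contains a row of $x$, because $f_j$ is nonzero at $x$.
  By Condition R1, the column $x$ has exactly one row in each $\cR_j$,
  and these three rows are ordinary. Every row has a column by Condition
  R3, so the claim follows.

  \textbf{Claim 2)}: Let $a\in\cR_1$ and $b\in\cR_2$ be rows of $x$. At
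  any other common column of $a$ and $b$, one of $f_1,f_2$ vanishes. By
  Proposition~\ref{prop:cancel}, the number of common columns of $a$ and
  $b$ is therefore at most
  \begin{equation}\label{eq:common}
    1+\frac{s_a+s_b}{10}.
  \end{equation}
  Since $x$ was arbitrary, this bound holds for any two distinct rows.

  Now let $x'\neq x$ be a common column of $a$ and $b$, and let $e$ be
  its third row. Without loss of generality, $f_1$ vanishes at $x'$.
  Since $a\in\cR_1$ and $b\notin\cR_1$, this requires $e\in\cR_1$. We
  count the support of $f_1$ on the columns of $a$ and $e$. By
  Proposition~\ref{prop:cancel} and \eqref{eq:common},
  \[
    w\geq\frac{9}{10}(s_a+s_e)-1-\frac{s_a+s_e}{10}.
  \]
  Thus $\min\{s_a,s_e\}\leq5(w+1)/8\leq2w/3$, and $x'$ has a short row.

  \textbf{Claim 3)}: Let $M$ be the number of rows, and put
  $\sigma=\sum_a(w-s_a)$. Let $t_a\leq w$ be the number of columns of
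  $a$ that have no short row. A short row satisfies $s_a\leq2(w-s_a)$,
  so at most $2\sigma$ columns have a short row. It follows that
  \[
    \sum_a(w-t_a)\leq\sigma+3\cdot2\sigma=7\sigma.
  \]
  The columns without short rows are dual codewords of weight three of
  $\Lambda(H)$. By Claim 2), Proposition~\ref{prop:average} applies to
  their supports, with $t=w$. Using Proposition~\ref{prop:sparse} and
  $W\rho(w)=W-w$, we get
  \[
    W\dim\Lambda(H)\leq W\rho(w)M+\sum_a\frac{Wp_a}{w}(w-t_a)
    \leq(W-w)M+\frac{7\sigma}{80}.
  \]
  By Claim 1), $D(H)=-\sigma/8-(W-w)M$, and so
  $\Psi(H)\leq-3\sigma/80$.

  The last assertion holds because, for every $n$, the maximum of $\Psi$
  over reduced matrices with at most $n$ columns is attained by an
  extremal matrix.
\end{IEEEproof}

We can now bound the rate.

\begin{theorem}\label{th:three}
  There is an absolute constant $r_0$ such that, for $r\geq r_0$, every
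  $[n,k]_q$ linear code with $(r,3)$-availability satisfies
  \begin{equation}\label{eq:three}
    \frac kn\leq1-\frac{3}{r+1}\parenv{1-\frac{\log_2(2r+4)}{2r+3}}.
  \end{equation}
\end{theorem}
\begin{IEEEproof}
  Take three dual codewords for each coordinate, as in
  Remark~\ref{rem:dual}. Choose among them a basis of their span, of
  size $M\leq n-k$. Let $H_0$ have these $M$ vectors as ordinary rows.
  Then $H_0$ is a repair matrix, and $\sum_x\ell(x)=\sum_as_a$. Hence
  \begin{equation}\label{eq:initial}
    D(H_0)=3n-WM+\frac78\sum_a(w-s_a)\geq3n-W(n-k).
  \end{equation}
  Let $H'$ be the reduced matrix given by
  Proposition~\ref{prop:reduce}. By Proposition~\ref{prop:extremal},
  \begin{equation}\label{eq:chain}
    D(H_0)\leq D(H')\leq\Psi(H')\leq0.
  \end{equation}
  Thus $n-k\geq3n/W$, which is \eqref{eq:three}.
\end{IEEEproof}

\begin{remark}
  The constant $r_0$ depends on neither $n$ nor $q$. We have not
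  optimized it, and the value given by the proof is very large.
\end{remark}

\section{Case Analysis of the Improved Bounds}\label{sec:case}

We first compare Theorem~\ref{th:two} with \eqref{eq:known}. As $t$
grows, it replaces an upper bound of order $1/\sqrt t$ by
$(1+o(1))\log_2t/(2t)$. Table~\ref{tab:numbers} shows that it also
improves \eqref{eq:known} for small $t$.

\begin{table}[ht]
  \centering
  \caption{Bounds on $R(2,t)$. The last row is the exact value.}
  \label{tab:numbers}
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{|l|c|c|c|}
    \hline
    $t$ & $3$ & $7$ & $15$\\
    \hline
    Lower bound in \eqref{eq:known} & $0.400$ & $0.222$ & $0.118$\\
    Upper bound in \eqref{eq:known} & $0.457$ & $0.318$ & $0.223$\\
    Theorem~\ref{th:two} & $3/7\approx0.429$ & $4/15\approx0.267$ & $5/31\approx0.161$\\
    \hline
  \end{tabular}
\end{table}

In two cases, the restriction on $r$ in Theorem~\ref{th:three} can be
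dropped. The second is the setting of \cite{BK,KC}.

\begin{corollary}\label{cor:strict}
  The bound \eqref{eq:three} holds for all linear codes with
  $(2,3)$-availability. For every $r\geq1$, it also holds for all codes
  with strict $(r,3)$-availability.
\end{corollary}
\begin{IEEEproof}
  For $r=2$, the right-hand side of \eqref{eq:three} is $3/7=\rho(3)$,
  and Theorem~\ref{th:two} applies. The parity-check matrix of a strict
  code has $M=3n/(r+1)$ rows, and its left kernel has
  $(2,r+1)$-availability. By Theorem~\ref{th:two}, its rank is at least
  $M(1-\rho(r+1))$.
\end{IEEEproof}

\begin{remark}
  The proof of Theorem~\ref{th:two} does not use the finiteness of the
  field, and it gives a statement of Sylvester--Gallai type. Consider
  $n$ points of a projective space over any field. If each of them lies
  on $t$ lines that contain at least three of the points, then their
  rank is at most $n\rho(t)$.
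\end{remark}

\section{Optimal LRCs Achieving the Improved Bounds}\label{sec:cons}

Both bounds are attained by classical codes from projective geometry. We
recall these codes, prove their optimality, and then show that for
$\delta=2$ there are no others. Let $\PG(m-1,\delta)$ denote the
projective space of $\F_\delta^m$.

\begin{construction}\label{con:A}
  Let $\delta$ be a prime power, $m\geq2$, and
  $\F_\delta\subseteq\F_q$. The \emph{simplex code} is the code over
  $\F_q$ whose generator matrix has one column from each point of
  $\PG(m-1,\delta)$.
\end{construction}

\begin{theorem}\label{th:optA}
  The code of Construction~\ref{con:A} has $(2,\delta;t)$-availability
  with $t=(\delta^{m-1}-1)/(\delta-1)$, and attains the bound of
  Theorem~\ref{th:two}. In particular,
  \[
    R(2,2^{m-1}-1)=\frac{m}{2^m-1}\qquad\text{for all $m\geq2$.}
  \]
  Furthermore, $\rho(t)/2\leq R(2,t)\leq\rho(t)$ for all $t\geq1$.
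\end{theorem}
\begin{IEEEproof}
  Every line is a $(2,\delta)$-repair set, and $t$ lines pass through
  each point. The length is $\delta t+1$, the dimension is $m$, and
  $(\delta-1)\delta t+\delta=\delta^m$. Hence the bound is attained.

  For an arbitrary $t$, take $\delta=2$ and the least $m$ with
  $2^{m-1}-1\geq t$. Then $2t+2\leq2^m\leq4t$, and so
  $m/(2^m-1)\geq\rho(t)/2$.
\end{IEEEproof}

The second construction uses binary projective lines as coordinates.
When all the lines are taken, its parity-check matrix is the incidence
matrix of a projective Steiner triple system \cite{DHV}.

\begin{construction}\label{con:B}
  Let $q$ be even and $m\geq3$. Let $\cL$ be a set of lines of
  $\PG(m-1,2)$ that covers every point exactly $r+1$ times. Define
  $\cC(\cL)$ to be the code over $\F_q$ whose parity-check matrix is the
  incidence matrix with the points as rows and the members of $\cL$ as
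  columns.
\end{construction}

To choose $\cL$ for a general $r$, we use the following result.

\begin{lemma}[\cite{Baker}]\label{lem:baker}
  For even $m$, the lines of $\PG(m-1,2)$ can be divided into
  $2^{m-1}-1$ sets, each of which is a partition of the points.
\end{lemma}

\begin{theorem}\label{th:optB}
  Let $r\geq r_0$. If $r=2^{m-1}-2$, then
  \[
    R(r,3)=1-\frac{3\,(2^m-1-m)}{(2^{m-1}-1)(2^m-1)},
  \]
  and this rate is attained by $\cC(\cL)$ with $\cL$ the set of all
  lines. For every $r\geq r_0$,
  \[
    \frac{3\rho(r+1)}{4(r+1)}\leq R(r,3)-\parenv{1-\frac3{r+1}}\leq\frac{3\rho(r+1)}{r+1}.
  \]
\end{theorem}
\begin{IEEEproof}
  Two points lie on only one line, so $\cC(\cL)$ has strict
  $(r,3)$-availability. Its length is $w(2^m-1)/3$, where $w=r+1$. Every
  linear form on $\F_2^m$ sums to zero on every line. Hence the
  parity-check matrix has rank at most $2^m-1-m$, and the rate is at
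  least
  \[
    1-\frac3w\parenv{1-\frac{m}{2^m-1}}.
  \]
  If $\cL$ contains all the lines, then $w=2^{m-1}-1$ and this
  expression equals the bound \eqref{eq:three}.

  In general, let $m$ be the least even integer with $2^{m-1}-1\geq w$,
  and let $\cL$ be the union of $w$ of the sets in
  Lemma~\ref{lem:baker}. Then $2w+2\leq2^m\leq8w$, which gives
  $m/(2^m-1)\geq\rho(w)/4$. The upper bound is Theorem~\ref{th:three}.
\end{IEEEproof}

Our last result extends the uniqueness theorem of \cite{KC}. Here, two
codes are equivalent if they differ by permuting and scaling the
coordinates. The proof is given in the appendix.

\begin{theorem}\label{th:unique}
  Let $\cC$ be an $[n,k]_q$ linear code.
  \begin{enumerate}
  \item Suppose that $\cC$ has $(2,t)$-availability, $t\geq2$, and
    $k/n=\rho(t)$. Then $q$ is even, $t=2^{m-1}-1$ for some $m$, and
    $\cC$ is equivalent to a direct sum of copies of the code of
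    Construction~\ref{con:A} with $\delta=2$.
  \item Suppose that $\cC$ has $(r,3)$-availability, $r\geq r_0$, and
    equality holds in \eqref{eq:three}. Then $q$ is even, $r=2^{m-1}-2$
    for some $m$, and $\cC$ is equivalent to a direct sum of copies of
    $\cC(\cL)$, where $\cL$ is the set of all lines.
  \end{enumerate}
\end{theorem}

\section{Conclusion}\label{sec:conc}

We bounded the rate of linear codes with locality two, and of linear
codes with availability three and large locality. The bounds determine
$R(2,t)$ when $t+1$ is a power of two, and $R(r,3)$ when $r+2$ is a
sufficiently large power of two. For these parameters, the optimal codes
come from binary projective spaces and have strict availability, as
suggested in \cite{BK}.

The following cases are not settled here.
\begin{itemize}
\item For the other values of $t$ and the other large values of $r$, we
  determine $R(2,t)$ only within a factor of two, and the second-order
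  term of $R(r,3)$ only within a factor of four.
\item For $3\leq r<r_0$, the bound \eqref{eq:three} is proved only for
  strict codes. In particular, we do not know whether $R(6,3)=24/35$.
\item The proofs use linearity, and they do not cover $r\geq3$ together
  with $t\geq4$.
\end{itemize}

\appendix

We prove here Propositions~\ref{prop:types}--\ref{prop:cancel} and
Theorem~\ref{th:unique}. In the proofs that involve repair matrices, the
parameters are as in \eqref{eq:params}, and all implied constants are
absolute.

\subsection{Proofs of Propositions~\ref{prop:types} and~\ref{prop:drop}}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:types}]
  Take the codewords that vanish on $F$, and restrict them to $S$. The
  resulting code is generated by the columns $\mathbf g_j$, $j\in S$,
  taken modulo $\spn(F)$. It is nonzero because $i\notin F$. Its length
  is at most $\delta+1$ and its minimum distance is at least $\delta$.
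  By the Singleton bound, its dimension is one or two.

  If the dimension is two, it is a $[\delta+1,2,\delta]$ MDS code. Any
  two of its columns are then independent, which is Condition C1. If the
  dimension is one, it has at least $\delta$ nonzero columns, all
  proportional to column $i$, which is Condition C2. The two conditions
  exclude each other since $\delta\geq2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:drop}]
  Each of the given sets that satisfies Condition C2 contains at least
  $\delta-1$ elements of $K_F(i)\setminus\{i\}$. Hence there are at most
  $(\kappa-1)/(\delta-1)$ such sets, and
  \[
    |L_F(i)|\geq\delta\parenv{t_i-\frac{\kappa-1}{\delta-1}}.
  \]
  This is \eqref{eq:live}.

  Put $F'=F\cup K_F(i)$. The terms of $K_F(i)$ contribute
  $\kappa\varphi(\kappa)$ to $\Phi(F)$ and nothing to $\Phi(F')$. Let
  $Y$ be any other class with respect to $F$, and write $y=|Y|$ and
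  $z=|Y\cap L_F(i)|$. The $z$ elements of $Y\cap L_F(i)$ lie in $z$
  different repair sets that satisfy Condition C1. Each of these sets
  has $\delta-1$ elements outside $F'\cup Y$. It also has rank two
  modulo $\spn(F)$, and hence rank one modulo $\spn(F')$. Thus these
  $(\delta-1)z$ distinct elements are in the same class as $Y$ with
  respect to $F'$. The contribution of $Y$ to the potential therefore
  falls by at least
  \begin{equation}\label{eq:convex}
    y\bigl(\varphi(y)-\varphi(y+(\delta-1)z)\bigr)
    \geq y\cdot\frac zy\bigl(\varphi(y)-\varphi(\delta y)\bigr)=z\psi(y),
  \end{equation}
  where we used the convexity of $\varphi$ and $0\leq z\leq y$. Summing
  over $Y$ proves \eqref{eq:drop}.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:average}}

\begin{IEEEproof}
  We use Definition~\ref{def:phi} with $\delta=2$, so that
  $\varphi(1)=\rho(t)$. By \eqref{eq:identity},
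  $\varphi(1)+2t\psi(1)=1$. Hence $\psi(\kappa)\leq1/(2t)$ for all
  $\kappa\geq1$.

  Fix a flat $F\neq[n]$, and apply Proposition~\ref{prop:drop} to every
  $i\notin F$ and the members of $\cT$ that contain $i$. Condition C1
  does not depend on which element of the repair set is distinguished.
  Thus $j\in L_F(i)$ if and only if $i\in L_F(j)$. Summing
  \eqref{eq:drop} and exchanging $i$ and $j$, we obtain
  \begin{align*}
    \sum_{i\notin F}\bigl(\Phi(F)-\Phi(F\cup K_F(i))\bigr)
    &\geq\sum_{i\notin F}\bigl(\kappa_F(i)\varphi(\kappa_F(i))+|L_F(i)|\,\psi(\kappa_F(i))\bigr)\\
    &\geq\sum_{i\notin F}\bigl(1-2(t-t_i)\psi(\kappa_F(i))\bigr)
    \geq\sum_{i\notin F}\frac{t_i}{t},
  \end{align*}
  where the second inequality follows from \eqref{eq:live} and
  \eqref{eq:identity}.

  Now reveal a uniformly random order of $[n]$. Let $i_1,\dots,i_k$ be
  the successive pivots, and let $F_j$ be the flat spanned by the first
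  $j$ of them. Given the order up to $i_j$, the pivot $i_{j+1}$ is
  uniform on $[n]\setminus F_j$. The last display therefore gives
  $\mathbb E[\Phi(F_j)-\Phi(F_{j+1})]\geq\mathbb E[t_{i_{j+1}}]/t$.
  Summing over $0\leq j<k$ yields
  \[
    n\rho(t)\geq\Phi(F_0)\geq\frac1t\sum_ip_it_i=k-\frac1t\sum_ip_i(t-t_i),
  \]
  as required.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:reduce}}

\begin{IEEEproof}
  A column $x$ has at most $\ell(x)$ rows. Hence deleting it changes $D$
  by at least
  \begin{equation}\label{eq:delete}
    \ell(x)-3-\frac{\ell(x)}{8}=\frac78\ell(x)-3.
  \end{equation}
  As long as the matrix is not reduced, we apply one of the following
  operations. A row keeps its index and label when its entries change.

  \textbf{Case 1}: Condition R1 fails at a column $x$. Then
  $\ell(x)\geq7/2$. We delete $x$, which raises $D$ by at least $1/16$,
  by \eqref{eq:delete}. Every vector of the left kernel remains in it.

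  \textbf{Case 2}: Condition R2 fails. Let $X$ be a set of exactly $h$
  columns with $H_{b,x}=\alpha H_{a,x}\neq0$. We add an auxiliary row
  $e$ that equals row $a$ on $X$ and is zero elsewhere. We then set the
  entries of $a$ and $b$ on $X$ to zero. The new row space contains the
  old one. The load of each column in $X$ falls by $1/2$, the weights of
  $a$ and $b$ fall by $h$, and $s_e=\capa(e)$. Thus $D$ rises by
  $h/2-2h/8=h/4$. A vector $\lambda$ of the left kernel extends to the
  new left kernel by setting $\lambda_e=\lambda_a+\alpha\lambda_b$.

  \textbf{Case 3}: Condition R3 fails at a row $a$. We delete all the
  columns of $a$. By \eqref{eq:delete}, this lowers $D$ by at most
  $3s_a\leq\capa(a)/16$. We then delete $a$, which is now a zero row,
  and this raises $D$ by at least $\capa(a)/8$. The net gain is at least
  $\capa(a)/16$. A vector of the left kernel restricts to a vector of
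  the new left kernel.

  In each case the result is a repair matrix, since the checks of a
  remaining column can be restricted to the remaining columns. Cases 1
  and 2 lower the total load by at least $1/2$, and Case 3 does not
  raise it. Hence Cases 1 and 2 occur finitely often, and so does Case
  3, which removes a row. Let $H'$ be the final matrix, and let $\cR$ be
  the set of rows of $H$ that were deleted in Case 3. Both claims follow
  from the properties of the three operations.
\end{IEEEproof}

\subsection{Proofs of Propositions~\ref{prop:sparse} and~\ref{prop:cancel}}

We first bound the number of columns that can be confined to a few rows.

\begin{lemma}\label{lem:four}
  Let $a$ be a row of a reduced repair matrix, and let $\cV$ be a set of
  other rows. At most $4|\cV|^2$ columns of $a$ have at least one
  further row and have all their further rows in $\cV$.
\end{lemma}
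\begin{IEEEproof}
  Every check has the form $\mu H$, so it is the evaluation of a linear
  functional on the columns. Given a column $x$ and two other columns,
  one of the three checks of $x$ vanishes on both of the others. Hence
  any three columns are linearly independent.

  Suppose that five columns $x,y_1,\dots,y_4$ are supported on the same
  set of at most three rows. Each $y_j$ is in the support of at most one
  check of $x$, so some check of $x$ vanishes on three of the $y_j$.
  These three columns span all vectors supported on those rows. Thus the
  check vanishes at $x$, a contradiction.

  Hence at most four columns have the same set of rows. The lemma
  follows, since $\cV$ has at most $|\cV|^2$ nonempty subsets of size at
  most two.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:sparse}]
  If $\lambda_a=0$ for all $\lambda\in\Lambda(H)$, then $p_a=0$, so we
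  assume otherwise. Take a maximal family of pairwise disjoint recovery
  sets of size at most two of the coordinate $a$ of $\Lambda(H)$. Let
  $u$ be their number and $\cV$ their union, so that $|\cV|\leq2u$.

  For every column of $a$, its other rows form a nonempty recovery set
  of $a$. By maximality, one of them is in $\cV$. By
  Lemma~\ref{lem:four}, at most $16u^2$ columns of $a$ have all their
  other rows in $\cV$. Each remaining column has three rows, namely $a$,
  some $b\in\cV$, and some $e\notin\cV$. These rows are ordinary.

  Consider two remaining columns $x,x'$ with the same $b$, and with
  third rows $e,e'$. Suppose that $(H_{a,x},H_{b,x})$ and
  $(H_{a,x'},H_{b,x'})$ are not proportional. Then the two equations
  that $x$ and $x'$ impose on $\lambda$ determine $\lambda_a$ from
  $\lambda_e$ and $\lambda_{e'}$. This makes $\{e,e'\}$ a recovery set
  disjoint from $\cV$, contrary to maximality. Thus all remaining
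  columns with the same $b$ have the same ratio $H_{b,x}/H_{a,x}$, and
  by Condition R2 there are fewer than $h$ of them.

  \textbf{Case 1}: The row $a$ is ordinary. Then
  \[
    \frac{w}{48}\leq s_a\leq16u^2+2uh\leq16u^2+2\cdot10^{-7}uw.
  \]
  For large $w$, this forces $u\geq160^2$. By
  Lemma~\ref{lem:pivot}-2), $Wp_a\leq2w/160=\capa(a)/80$.

  \textbf{Case 2}: The row $a$ is auxiliary. Then there are no remaining
  columns, and $h/48\leq s_a\leq16u^2$. By Lemma~\ref{lem:pivot}-2),
  $Wp_a=O(w^{3/4})$, which is at most $h/80$ for large $w$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:cancel}]
  The set $\cR$ has at most $40$ ordinary rows, and at most
  $40w/h=O(1)$ rows in total. Let $\mu_b\neq0$ be the coefficient of
  $b\in\cR$ in $f$. Let $x$ be a column of $a$ at which $f$ vanishes.
  Then $x$ has another row in $\cR$.

  By Lemma~\ref{lem:four}, only $O(1)$ such columns have all their rows
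  in $\cR$. Any other such column has three ordinary rows, exactly two
  of which are in $\cR$, say $a$ and $b$. Then
  $\mu_aH_{a,x}+\mu_bH_{b,x}=0$. By Condition R2, this happens for fewer
  than $h$ columns for each $b$.

  Thus, if $a$ is ordinary, $f$ vanishes on at most
  $40h+O(1)\leq w/480$ of its columns. If $a$ is auxiliary, $f$ vanishes
  on $O(1)\leq h/480$ of them. By Condition R3, both bounds are at most
  $s_a/10$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:unique}}

We use three standard facts \cite{Oxley}. First, a Steiner triple system
in which every three noncollinear points generate a Fano plane is a
binary projective space (the Veblen--Young theorem). Second, the Fano
matroid is representable only in characteristic two. Third, any two
representations of a binary matroid over a given field differ by row
operations and column scaling.

\begin{IEEEproof}
  \textbf{Claim 1)}: We follow the proof of Theorem~\ref{th:two}, with
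  $\delta=2$ and $Q=2t+2$. Equality forces $\Phi(F_0)=n\varphi(1)$, so
  the columns are distinct projective points. By
  Proposition~\ref{prop:types}, each repair set then consists of three
  collinear points.

  Equality also holds in \eqref{eq:step} at every step, for every choice
  of a largest class and of $i$ in it. Since $\psi$ is strictly
  decreasing, $|L_F(i)|=Q-2\kappa$, and every class that meets $L_F(i)$
  has size $\kappa$. In particular, $\kappa\leq Q/2$. Since $\varphi$ is
  strictly decreasing and strictly convex, the derivation of
  \eqref{eq:convex} shows that the classes meeting $L_F(i)$ exactly
  double in size, and that the other classes outside $F\cup K_F(i)$ do
  not change.

  For the first step, this says that the lines through any point $i$
  that contain at least three of the $n$ points are exactly its $t$
  repair sets. Continue the process from $F_1=\{i\}$. The largest class
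  size doubles as long as it is below $Q/2$, and it never exceeds $Q/2$.
  Thus $Q=2^m$ for some $m\geq3$, and we obtain flats
  $F_1\subset\dots\subset F_m$ with $\rank(F_j)=j$ and $|F_j|=2^j-1$.

  For $1\leq j<m$, a point of $F_{j+1}\setminus F_j$ has exactly $2^j-1$
  repair sets that satisfy Condition C2 with respect to $F_j$. Each has
  two points in the flat $F_{j+1}$, and hence lies in it. By counting,
  they cover $F_{j+1}$. It follows that any two points of $F_m$ lie on a
  three-point line within $F_m$. This accounts for all $t$ lines through
  each point of $F_m$. Therefore, $F_m$ is the connected component of
  $i$ in the hypergraph of repair sets. Since $i$ was arbitrary, every
  component has $2^m-1$ points and rank $m$. As $k=nm/(2^m-1)$, the code
  is the direct sum of its components.

  Each component is a Steiner triple system. Within it, a flat that
  properly contains a flat $E$ has at least $2|E|+1$ points, as is seen
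  by joining a new point to every point of $E$. Since the component has
  rank $m$ and only $2^m-1$ points, each of its flats of rank three has
  exactly seven points. Hence the triple system is $\PG(m-1,2)$. Every
  basis of this geometry spans the component, and so is linearly
  independent over $\F_q$. Thus the columns of the component represent
  the matroid of $\PG(m-1,2)$, and the remaining two facts complete the
  proof.

  \textbf{Claim 2)}: Here $3n=W(n-k)$, so equality holds throughout
  \eqref{eq:initial} and \eqref{eq:chain}. Hence $H_0$ is reduced,
  $\Psi(H_0)=0$, and the row space of $H_0$ is $\cC^\perp$. Condition E1
  holds by Proposition~\ref{prop:extremal}. We append rows as long as
  Condition E2 fails. This ends with an extremal matrix $H$ that has the
  same row space and satisfies $\Psi(H)=0$.

  By Proposition~\ref{prop:extremal}, all $M$ rows of $H$ have weight
  $w$, all columns have weight three, and two columns share at most one
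  row. Thus $\Lambda(H)$ has $(2,w)$-availability, and $\Psi(H)=0$ gives
  $\dim\Lambda(H)=M\rho(w)$. By Claim 1), $q$ is even and
  $w=2^{m-1}-1$. After permuting and scaling the rows of $H$, the code
  $\Lambda(H)$ is a direct sum of simplex codes. Its dual codewords of
  weight three are the multiples of incidence vectors of lines. Since
  every row of $H$ has weight $w$, every line occurs exactly once as a
  column of $H$, up to scaling.
\end{IEEEproof}

\end{document}
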